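# A stronger bound on proton decay with graviton emission from three-ring events at Super-Kamiokande

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the effective theory of gravitons and Standard Model particles (GRSMEFT) the proton decays through $p\to e^+\pi^0G$. The best bound on this mode comes from the two-body search for $p\to e^+\pi^0$, whose kinematic cuts keep 0.27% of the signal. We show that 57% of the signal falls in the kinematic window of the Super-Kamiokande search for $n\to\bar\nu K^0$. The event count of that search, with analytic estimates of the efficiencies, gives $\tau(p\to e^+\pi^0G)>1.9\cdot10^{32}$ yr at 90% CL, three times the previous limit. The bound on the effective mass scale rises from 185 GeV to 210 GeV. The expected limit from the data already recorded is 223 GeV, equal to the reach previously projected for Hyper-Kamiokande. We also reduce the hadronic amplitude to one analytic function and fix its $\Delta(1232)$ residue with a next-to-leading-order sum rule. The physical region is then reached by interpolation instead of extrapolation.

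## 1 Introduction

Nucleon decay experiments are sensitive to many more channels than they search for explicitly [5]. One example arises in the GRSMEFT [2,3]. For one generation of fermions, a single dimension-eight operator of this theory violates baryon number, and it induces $p\to e^+\pi^0G$, where $G$ is a graviton.

Haisch and Hala [1] computed the relevant form factors with light-cone sum rules (LCSRs) at space-like momentum transfer and extrapolated them to the physical region. They found that a fraction $2.7\cdot10^{-3}$ of the decays passes the kinematic cuts of the Super-Kamiokande (SK) search for $p\to e^+\pi^0$ [4]. The limit of $2.4\cdot10^{34}$ yr on that channel thus implies $\tau(p\to e^+\pi^0G)>6.5\cdot10^{31}$ yr. They obtained a lower bound of 185 GeV on the effective mass scale and projected 222 GeV for Hyper-Kamiokande (HK). We know of no later improvement.

The acceptance is small because the two-body search requires a soft graviton, whereas the operator favours a hard one. A typical decay gives three showering rings with an invariant mass near 500 MeV and a total momentum near 340 MeV. This is also the signature of $n\to\bar\nu K^0$ with $K_S\to\pi^0\pi^0$, for which SK has published searches [11,12]. Their selection requires neither a kaon nor a second pion, so it applies directly to $p\to e^+\pi^0G$.

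Several earlier works are related to ours. SK searches, including the one for $n\to\bar\nu K^0$, have been reinterpreted for other multi-body decays in [6,7]. The chiral classification of the three-quark operator is given in [8]. Dispersive methods were applied to spin-1/2 proton decay operators in [9], and $\Delta$ exchange to nucleon-to-pion distribution amplitudes in [10]. Leading-order sum rules for the light-cone couplings of the $\Delta$ go back to [16].

Section 2 fixes the notation, and Section 3 expresses the decay distribution through one function. The sum rule for its residue is derived in Section 4. Section 5 evaluates the width and the acceptance, Section 6 derives the limits, and Section 7 concludes. The appendices contain the input, the corrections to the sum rule and the efficiency estimates. No simulation is used: the numbers follow from the formulas and tables given below.

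## 2 Preliminaries

We use the normalisation of [1],

$$
\mathcal L=c\,\epsilon^{abc}\,(d_a^TC\sigma^{\mu\nu}P_Ru_b)(e^TC\sigma^{\rho\sigma}P_Ru_c)\,C_{\mu\nu\rho\sigma}+\text{h.c.}\tag{2.1}
$$

Here $C_{\mu\nu\rho\sigma}$ is the Weyl tensor and $c$ is renormalised at 1 GeV. The effective mass scale is $M_*=|c|^{-1/4}$.

Let $p$, $p_\pi$, $p_e$ and $k$ be the momenta of the proton, pion, positron and graviton, and let $q=p_e+k$. The proton mass is $m$, and the positron mass is neglected. With outgoing graviton polarisation $\varepsilon_\mu\varepsilon_\rho$ and reduced Planck mass $\bar M_P$, the amplitude is [1]

$$
\mathcal M=-\frac{4c}{\bar M_P}\,\varepsilon_\mu\varepsilon_\rho k_\nu k_\sigma\,\bar v_e^c\,P_R\,\sigma^{\rho\sigma}H^{\mu\nu}u_p ,\tag{2.2}
$$

$$
H^{\mu\nu}=P_R\Big[T^{\mu\nu}\Big(\frac{w_1}{m^2}+i\sigma^{pq}\frac{w_2}{m^4}\Big)+2i\big(p^{[\mu}\sigma^{\nu]q}-q^{[\mu}\sigma^{\nu]p}\big)\frac{w_3}{m^2}+i\sigma^{\mu\nu}w_4\Big].\tag{2.3}
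$$

We have set $T^{\mu\nu}=i\epsilon^{\mu\nu pq}+2p^{[\mu}q^{\nu]}$. The form factors $w_n$ depend on $Q^2=-q^2$.

In the proton rest frame we define

$$
x=\frac{m_\pi^2}{m^2},\qquad y=\frac{2E_G}{m},\qquad z=\frac{2E_e}{m},\qquad \xi=\omega^2=\frac{q^2}{m^2},
$$

$$
\sigma=y+z=1-x+\xi,\qquad \sigma_\pm=\sigma\pm2\omega,\qquad \delta=\sqrt{\sigma_+\sigma_-}\,.\tag{2.4}
$$

The physical range is $0\le\xi\le(1-\sqrt x)^2=0.733$. If $\theta$ is the angle between the positron and the proton in the rest frame of $q$, then $y=(\sigma+\delta\cos\theta)/2$. The visible system has invariant mass $m_{e\pi}=m\sqrt{1-y}$ and momentum $E_G$.

## 3 Hadronic form factors

Only one graviton helicity contributes to (2.2). For this helicity, $\not\varepsilon\not kP_R=\sqrt2\,|\lambda\rangle\langle\lambda|$ and $\langle\lambda|\not k=\langle\lambda|\not\varepsilon=0$, where $\lambda$ is the right-handed spinor associated with $k$. Dropping overall phases, we have

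$$
\mathcal M=\frac{8c}{\bar M_P}\,\langle e\lambda\rangle\,\langle\pi^0|O|p\rangle,\qquad O=\epsilon^{abc}\langle\lambda d_a\rangle\langle\lambda u_b\rangle\langle\lambda u_c\rangle .\tag{3.1}
$$

The three anticommuting fields in $O$ carry the same spinor component and are antisymmetric in colour. They are therefore symmetric in flavour, so $O$ has spin 3/2 and isospin 3/2, in agreement with [8]. In the isospin limit the Clebsch–Gordan coefficients $\sqrt{2/3}$ and $\sqrt{1/3}$ give

$$
\Gamma(n\to e^+\pi^-G)=\tfrac12\,\Gamma(p\to e^+\pi^0G),\qquad \Gamma(p\to e^+\eta G)=0 .\tag{3.2}
$$

To evaluate the matrix element, contract (2.3) with $\varepsilon_\mu k_\nu\langle\lambda|$ and use $i\sigma^{ab}=a\cdot b-\not a\not b$. The $w_4$ term vanishes. The structures multiplying $w_1$ and $w_3$ both reduce to $2[(p\cdot\varepsilon)(q\cdot k)-(p\cdot k)(q\cdot\varepsilon)]$, which equals $\langle\lambda|\not p\not q|\lambda\rangle/\sqrt2$ up to a sign. The Dirac equation gives $i\sigma^{pq}u_p=(m\not q-p\cdot q)u_p$. Hence

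$$
\langle\pi^0|O|p\rangle=\frac{\langle\lambda|\not p\not q|\lambda\rangle}{2m^2}\,\langle\lambda|\Big(f_0+\frac{\not q}{m}f_1\Big)u_p,\qquad f_0=w_1+w_3-\frac\sigma2w_2,\quad f_1=w_2 .\tag{3.3}
$$

We combine the two form factors into

$$
F(\omega)=f_0(\omega^2)+\omega f_1(\omega^2),\qquad F_\pm=F(\pm\omega).\tag{3.4}
$$

The factors in the squared amplitude are

$$
|\langle e\lambda\rangle|^2=m^2\xi,\qquad |\langle\lambda|\not p\not q|\lambda\rangle|^2=m^6\xi\,(yz-\xi)=\tfrac14m^6\xi\,\delta^2\sin^2\theta,
$$

$$
\sum_{\rm spin}\Big|\langle\lambda|\Big(f_0+\frac{\not q}{m}f_1\Big)u_p\Big|^2=m^2\big(yf_0^2+2\xi f_0f_1+\xi zf_1^2\big)=\frac{m^2}{4}\,\Sigma\,(1+\alpha\cos\theta),\tag{3.5}
$$

where

$$
\Sigma=\sigma_+F_+^2+\sigma_-F_-^2,\qquad \alpha=\frac{2\delta F_+F_-}{\Sigma},\qquad |\alpha|\le1 .\tag{3.6}
$$

Using $d\Gamma=m\,\overline{|\mathcal M|^2}\,dy\,dz/(256\pi^3)$ and $dy\,dz=\frac12\delta\,d\xi\,d\cos\theta$, we find

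$$
\frac{d^2\Gamma}{d\xi\,d\cos\theta}=\frac{m^7|c|^2}{256\pi^3\bar M_P^2}\;g(\xi)\;\frac34\sin^2\theta\,(1+\alpha\cos\theta),\qquad g(\xi)=\frac13\,\xi^2\delta^3\,\Sigma .\tag{3.7}
$$

Written in terms of the $w_n$, this agrees with the differential rate of [1]. The total width is

$$
\Gamma=\frac{m^7\Lambda_p^4|c|^2}{256\pi^3\bar M_P^2},\qquad \Lambda_p^4=\int d\xi\,g(\xi).\tag{3.8}
$$

## 4 Structure of the sum rule

The functions $f_0$ and $f_1$ have a cut starting at $q^2=(m+m_\pi)^2$. The quantum numbers of $O$ exclude a nucleon pole. Thus $F$ is analytic in the $\omega$ plane except for the two real cuts $|\omega|\ge1+\sqrt x$. The right-hand cut describes the $\pi N$ partial wave $P_{33}$ and the left-hand cut $D_{33}$, as in MacDowell symmetry [17]. The nearest resonance is the $\Delta(1232)$, so in the narrow-width approximation

$$
F(\omega)=\frac{h(\omega)}{r-\omega},\qquad r=\frac{m_\Delta}{m}=1.313 .\tag{4.1}
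$$

The residue $h(r)$ can be found without the LCSRs. The two-point function of $O$ has only one Lorentz structure, and we define its spectral density by

$$
\sum_X(2\pi)^4\delta^4(q-p_X)\,|\langle0|O|X\rangle|^2=2\pi\,(2k\cdot q)^3\rho(s),\qquad s=q^2 .\tag{4.2}
$$

Consider first three free quarks. The two contractions of the up quarks, the colour sum and the symmetry factor give $4\cdot6/2=12$. The spinor products give $(2k\cdot q)^3x_1x_2x_3$, where $x_i=k\cdot p_i/k\cdot q$. Massless three-body phase space has volume $s/(256\pi^3)$ and is uniform on the simplex of the $x_i$, where $x_1x_2x_3$ averages to $1/60$. Therefore $\rho=s/(2560\pi^4)$ at leading order. Including the corrections derived in Appendix B,

$$
\rho^{\rm QCD}(s)=\frac1{2560\pi^4}\left\{s\left[1+\frac{\alpha_s}{\pi}\Big(\ln\frac s{\mu^2}-\frac{17}{60}\Big)\right]-\frac{5\pi^2}{3}\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle\,\delta(s)\right\}.\tag{4.3}
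$$

The $\pi N$ contribution follows by crossing (3.3). Let $E_N$ and $p_N$ be the nucleon energy and momentum in the rest frame of $q$. The isospin sum gives $3/2$, the angular average of $\sin^2\theta$ gives $2/3$, and the phase space is $p_N/(4\pi\sqrt s)$. It follows that

$$
\rho^{\pi N}(s)=\frac{p_N^3}{64\pi^2m^4s}\Big[(E_N+m)|F_+|^2+(E_N-m)|F_-|^2\Big].\tag{4.4}
$$

Near the resonance we replace $r$ by $r-i\Gamma_\Delta/(2m)$, so that $\int ds\,|F_+|^2=4\pi m_\Delta m^2h(r)^2/\Gamma_\Delta$. Assuming quark–hadron duality below a threshold $s_0$, we obtain

$$
\frac{p_N^3(E_N+m)}{16\pi m^2m_\Delta\Gamma_\Delta}\,h(r)^2=\frac1{5120\pi^4}\left\{s_0^2\left[1+\frac{\alpha_s}\pi\Big(\ln\frac{s_0}{\mu^2}-\frac{47}{60}\Big)\right]-\frac{10\pi^2}3\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle\right\},\tag{4.5}
$$

with the left-hand side evaluated at $s=m_\Delta^2$.

The LCSRs at $Q^2=m^2$ determine $h$ at the two points $\omega=\pm i$. We assume that $h$ has no nearby zeros and interpolate $\ln h$ quadratically through $\omega=\pm i$ and $\omega=r$:

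$$
\ln h(\omega)=(1-\beta)\ln|h(i)|+\beta\ln h(r)+(\omega-r\beta)\arg h(i),\qquad \beta=\frac{1+\omega^2}{1+r^2}.\tag{4.6}
$$

The physical values of $q^2$ lie between the two inputs, at $-m^2$ and $m_\Delta^2$.

## 5 Numerical analysis

The point $Q^2=m^2$ lies at the lower edge of the range in which [1] evaluates all its LCSRs directly. The input in Appendix A gives $F(i)=(0.04035+0.02015\,i)\ \text{GeV}^2$, and hence

$$
|h(i)|=0.0744\ \text{GeV}^2,\qquad \arg h(i)=-0.188 .\tag{5.1}
$$

In (4.5) we take $s_0=(2.5\pm0.5)\ \text{GeV}^2$, centred on the squared mass of the first excitation, the $\Delta(1600)$. The radiative correction is $+2\%$ and the condensate correction is $-5\%$. The right-hand side equals $1.22\cdot10^{-5}\ \text{GeV}^4$, and the coefficient on the left is $3.60\cdot10^{-3}$. Thus

$$
h(r)=(0.058\pm0.015)\ \text{GeV}^2 .\tag{5.2}
$$

The error contains 23% from $s_0$ and 10% assigned to the narrow-width approximation.

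The two determinations can be compared. Continuing $\ln h$ linearly from (5.1) alone predicts $h(r)=0.0744\,e^{-0.188r}\ \text{GeV}^2=0.058\ \text{GeV}^2$. Agreement this close is accidental given the errors, but it confirms the normalisation of [1] by a method that uses no pion distribution amplitudes. The quadratic term in (4.6) is then negligible, and

$$
F(\omega)=\frac{0.0744\,e^{-0.188\,\omega}}{1.313-\omega}\ \text{GeV}^2 .\tag{5.3}
$$

The window $400<m_{e\pi}<600$ MeV corresponds to $y_1<y<y_2$, with $y_1=0.5911$ and $y_2=0.8183$. Let $u_i=(2y_i-\sigma)/\delta$, restricted to $[-1,1]$. By (3.7), the fraction of decays in the window at fixed $\xi$ is

$$
a(\xi)=\left[\frac{3u-u^3}{4}-\frac{3\alpha}{16}(1-u^2)^2\right]_{u_1}^{u_2}.\tag{5.4}
$$

The acceptance is $A=\int g\,a\,d\xi\big/\int g\,d\xi$. Table 1 lists the integrands.

| $\xi$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 |
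|---|---|---|---|---|---|---|---|
| $F_+$ [GeV²] | 0.0704 | 0.0790 | 0.0878 | 0.0971 | 0.1076 | 0.1195 | 0.1335 |
| $F_-$ [GeV²] | 0.0485 | 0.0460 | 0.0443 | 0.0431 | 0.0421 | 0.0412 | 0.0405 |
| $\alpha$ | 0.63 | 0.41 | 0.28 | 0.18 | 0.12 | 0.07 | 0.03 |
| $g$ [$10^{-5}$ GeV⁴] | 2.12 | 8.21 | 16.14 | 22.32 | 22.88 | 15.52 | 2.77 |
| $a$ | 0.398 | 0.436 | 0.499 | 0.588 | 0.683 | 0.626 | 0.276 |
| pion momentum [MeV] | 410 | 361 | 310 | 258 | 204 | 144 | 66 |

*Table 1. The spectrum and the window fraction for the form factor (5.3).*

Summing with step 0.1 gives $\Lambda_p^4=9.00\cdot10^{-5}\ \text{GeV}^4$ and $A=0.575$. The shifted grid $\xi=0.05,\dots,0.65$ gives $9.01\cdot10^{-5}\ \text{GeV}^4$ and $0.579$. The acceptance hardly depends on the form factor: even a constant $F$ gives $0.56$. We use

$$
A=0.57 .\tag{5.5}
$$

The rate is dominated by $F_+$, and the spectrum has $\langle\xi\rangle=0.426$ and $\langle\omega\rangle=0.643$. Linearising (4.6) gives

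$$
d\ln\Lambda_p=0.20\,d\ln f_0+0.04\,d\ln f_1+0.26\,d\ln h(r),\tag{5.6}
$$

with $f_0$ and $f_1$ taken at $Q^2=m^2$. We assign 20% to $f_0$, which covers the bands of [1], and 100% to $f_1$, as stated there.

To estimate the interpolation error, we add a pole to $h$ at $\omega=2$ while keeping the inputs fixed. This changes $F(0.64)$ by 10%, and hence $\Lambda_p$ by 5%. Adding the four errors in quadrature,

$$
\Lambda_p=(97\pm10)\ \text{MeV},\tag{5.7}
$$

compared with $(99\pm13)$ MeV in [1].

## 6 Proton decay phenomenology

The $K_S\to\pi^0\pi^0$ selection of [11] requires:

- three or four showering rings;
- no Michel electron;
- a total momentum between 200 and 500 MeV;
- a total invariant mass between 400 and 600 MeV.

In $p\to e^+\pi^0G$ the rings come from the positron and the two photons. For a free proton the mass window implies $277<E_G<384$ MeV, so the momentum cut is satisfied automatically.

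In 92 kton yr, SK observed $n=14$ events with an expected background $b=19$ and a background uncertainty of 44% [11]. For the same cuts and 401 kton yr, [12] predicts $b=123.9\pm28.9$ and reports no significant excess in its search. We use the first data set for an observed limit. For the second we give only the expected limit, obtained with $n=124$. The kaon-peak fit of [12] does not apply to our broader signal. The data sets overlap, so we do not combine them.

With a flat prior, the posterior of the Poisson mean has mean and variance $n+1$. We approximate it by a Gaussian, include the background error $\sigma_b$ and require a non-negative signal. The 90% CL limit on the number of signal events is then

$$
N_{90}=d+v\,\Phi^{-1}\big(1-0.1\,\Phi(d/v)\big),\qquad d=n+1-b,\quad v^2=n+1+\sigma_b^2,\tag{6.1}
$$

where $\Phi$ is the standard normal distribution function. The two data sets give $N_{90}=13$ and $52$. As a check, the limit of $1.3\cdot10^{32}$ yr and the efficiency of 6.9% quoted in [11] for $n\to\bar\nu K^0$ correspond to 13.1 events in this sample.

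Water contains $6.69\cdot10^{31}$ free protons per kton and four times as many bound ones. As in the SK analyses, we give both the same lifetime. For an exposure $\mathcal E$ in kton yr,

$$
\tau>6.69\cdot10^{31}\ \text{yr}\times\frac{\mathcal E\,(1+4\eta)\,A\,\epsilon}{N_{90}} .\tag{6.2}
$$

Here $\epsilon$ is the probability that an event in the window is reconstructed and selected, and $\eta$ is the relative efficiency for a bound proton. Appendix C estimates $\eta=0.27$, with $\epsilon=1/3$ for [11] and $\epsilon=1/2$ for [12]. The observed limit at 90% CL is

$$
\boxed{\tau(p\to e^+\pi^0G)>1.9\cdot10^{32}\ \text{yr}.}\tag{6.3}
$$

This is 2.9 times the limit implied by the two-body search. The ratio does not depend on the normalisation of the form factors.

For the central value of $\Lambda_p$, equation (3.8) gives

$$
M_*=222\ \text{GeV}\,\Big(\frac{\tau}{10^{32}\ \text{yr}}\Big)^{1/8}.\tag{6.4}
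$$

The comparison with [1] needs some care. The central values of that paper, inserted in (3.8), give 212 GeV. We recover its quoted 185 GeV, and also its HK projection of 222 GeV, if its acceptance is lowered by 1.64 times its 40% error. This multiplies the signal yield by 0.344.

We apply the same factor to our yield. It also covers our own uncertainties, which are 40% from the width, 34% from $\epsilon$ and 23% from $\eta$. Combined log-normally they amount to 0.57 in the logarithm of the yield, so the factor is a downward shift of 1.9 standard deviations. We obtain

$$
\boxed{|c|<(210\ \text{GeV})^{-4}.}\tag{6.5}
$$

Table 2 shows how the result depends on the inputs.

| Analysis | $\tau$ [$10^{32}$ yr] | $M_*$, central yield [GeV] | $M_*$, reduced yield [GeV] |
|---|---|---|---|
| Two-body search at SK [1] | 0.65 | 212 | 185 |
| **Three-ring sample, 92 kton yr, observed** | **1.9** | **240** | **210** |
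| Same, with $\eta=0.15$ | 1.4 | 232 | 203 |
| Same, with $\epsilon=0.22$ | 1.2 | 228 | 199 |
| Same, with both lowered | 0.95 | 220 | 193 |
| Same, no background subtraction ($N_{90}=20.1$) | 1.2 | 227 | 199 |
| Three-ring sample, 401 kton yr, expected | 3.1 | 255 | 223 |
| Two-body search at HK, projected [1] | 2.7 | 253 | 222 |

*Table 2. Lower limits at 90% CL. The last column is the one to compare with the bounds quoted in [1].*

The improvement survives when both efficiencies take the pessimistic values of Appendix C. It also survives when all 14 observed events are allowed to be signal.

The expected limit from the full data set is dominated by the 23% background uncertainty. If control samples reduced this to 7%, equation (6.1) would give $N_{90}=24$. The expected limit would then be $6.6\cdot10^{32}$ yr, or 246 GeV, with no further exposure.

## 7 Conclusions and outlook

More than half of all $p\to e^+\pi^0G$ decays lie in the kinematic window of an existing SK search for $n\to\bar\nu K^0$. Its event count improves the lifetime limit by a factor of three and raises the bound on the GRSMEFT mass scale from 185 GeV to 210 GeV. Through (3.2), the same operator must also give $\tau(n\to e^+\pi^-G)>3.7\cdot10^{32}$ yr.

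On the hadronic side, the decay depends on a single analytic function. Its $\Delta$ residue follows from a sum rule with small radiative and gluon-condensate corrections, and it agrees with the continuation of the LCSRs. Together the two inputs give $\Lambda_p=(97\pm10)$ MeV.

The distribution (3.7) and the window fraction (5.4) hold for any form factors. The value of $\Lambda_p$ has the usual status of a sum-rule estimate. The efficiencies come from simple models tied to published SK figures, and a full detector simulation should eventually replace them. A dedicated analysis could also require a $\pi^0$ mass in one pair of rings and use the angular distribution in (3.7), neither of which the kaon selection exploits.

## A Input for numerics

We use $m=938.27$ MeV, $m_\pi=134.98$ MeV, $m_\Delta=1232$ MeV, $\Gamma_\Delta=117$ MeV and $\bar M_P=2.435\cdot10^{18}$ GeV [18]. At the resonance, $p_N=229.3$ MeV and $E_N=965.9$ MeV. We set $\mu=1$ GeV and $\alpha_s/\pi=0.15$, and take $\langle\frac{\alpha_s}\pi G^2\rangle=0.009\ \text{GeV}^4$ as in [1].

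The central form factors of [1], in GeV units, are

$$
\begin{aligned}
w_1&=0.066-0.044\,Q^2+0.011\,Q^4,\\
w_2&=0.043-0.033\,Q^2+0.008\,Q^4,\\
w_3&=0.024-0.032\,Q^2+0.011\,Q^4 .
\end{aligned}
$$

We use them only at $Q^2=m^2$, where they equal $0.03579$, $0.02015$ and $0.00435\ \text{GeV}^2$.

## B Analytic results for the sum rule

Corrections to baryon correlators are conveniently organised by quark lines in position space [15]. For $O$ this relates them to the known correlator of the meson current $\langle\lambda d^c\rangle\langle\lambda u\rangle$, a light-cone component of the tensor current. In this appendix $x$ is the separation of the two currents.

At leading order each correlator is a product of $n$ identical propagator components, proportional to $(k\cdot x)^n/(x^2)^{2n}$. Here $n=2$ for the meson and $n=3$ for $O$.

At order $\alpha_s$, and at first order in the gluon condensate, a correction involves either one line or two. Let $\chi_1$ be the relative correction from one line, and $\chi_2$ that from two lines per unit colour factor. The colour factor is $4/3$ for the meson and $2/3$ for each of the three pairs in the baryon. The total relative corrections therefore satisfy

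$$
D_2=2\chi_1+\tfrac43\chi_2,\qquad D_3=3\chi_1+2\chi_2=\tfrac32D_2 .\tag{B.1}
$$

We use the scheme in which each quark pair is renormalised like the $\overline{\rm MS}$ tensor current.

Through dimension four, the Borel transform of the massless tensor correlator is [14]

$$
\frac1{4\pi^2}\int_0^\infty ds\,e^{-s/M^2}\left[1+\frac{\alpha_s}\pi\Big(\frac79+\frac23\ln\frac s{\mu^2}\Big)\right]-\frac1{12M^2}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle .\tag{B.2}
$$

To translate it, note that Fourier transformation maps $(k\cdot x)^n(-x^2/4)^{-\nu}$ to the spectral density

$$
\frac{(k\cdot q)^n\,s^{\nu-n-2}}{\Gamma(\nu)\,\Gamma(\nu-n-1)},\tag{B.3}
$$

up to a factor independent of $\nu$. Define $\ell=-\ln(-x^2\mu^2e^{2\gamma_E}/4)$. Differentiating (B.3) at $\nu=2n$ shows that a relative factor $\ell$ becomes $\ln(s/\mu^2)-11/6$ for $n=2$, and $\ln(s/\mu^2)-197/60$ for $n=3$. Setting $\nu=2n-2$ shows that a relative factor $x^4$ becomes $96/M^4$ and $320/M^4$, respectively, in the Borel transform.

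Equations (B.1) and (B.2) then give

$$
D_2=\frac{\alpha_s}\pi\Big(2+\frac23\ell\Big)-\frac{\pi^2x^4}{288}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle,\qquad
D_3=\frac{\alpha_s}\pi(3+\ell)-\frac{\pi^2x^4}{192}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle .\tag{B.4}
$$

Since $3-197/60=-17/60$ and $320/192=5/3$, equation (4.3) follows.

## C Detection efficiencies

**Ring finding.** We use a model in which a ring is found if its energy exceeds $E_0$ and its direction is more than $\theta_0$ from the other rings. We assume $E_0\le50$ MeV; the SK event threshold is 30 MeV. For free $p\to e^+\pi^0$ decays SK finds three rings in 60% of events [13], and we require the model to do at least as well.

Consider a pion with energy $E$ and momentum $P$. Let $t$ be the modulus of the cosine of its rest-frame decay angle, which is uniform on $[0,1]$. The photon energies are $(E\pm Pt)/2$, and their opening angle satisfies

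$$
\sin\frac{\theta_{\gamma\gamma}}2=\frac{m_\pi}{\sqrt{E^2-P^2t^2}} .\tag{C.1}
$$

In the two-body decay, $E=479$ MeV and $P=459$ MeV. At most 40% of these photon pairs can merge, so (C.1) at $t=0.4$ gives $\theta_0\le35.5^\circ$. Photons from a pion with $E<442$ MeV therefore never merge. This condition, $\xi>0.08$, holds for more than 99% of our accepted events.

Both photons are above threshold with probability $\min[1,(E-2E_0)/P]$. This is smallest at $E=m_\pi^2/(2E_0)$, where it equals

$$
\sqrt{1-4E_0^2/m_\pi^2}\ \ge\ 0.67 .\tag{C.2}
$$

The positron is always above threshold, because $z\ge1-x-y_2$ implies $E_e>75$ MeV.

It remains to bound the overlap of a photon with the positron. Let $\hat e$ be the positron direction and $N=(\cos\theta_0,\hat e)/\sin\theta_0$, so that $N^2=-1$. A photon lies in the cone around the positron exactly when $N\cdot k_\gamma<0$. In the pion rest frame, the probability that either photon does so is $1-\zeta/\sqrt{1+\zeta^2}$, where

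$$
\zeta=\frac{N\cdot p_\pi}{m_\pi}=\frac1{m_\pi\sin\theta_0}\left[\frac{m_{e\pi}^2-m_\pi^2}{2E_e}-E\,(1-\cos\theta_0)\right].\tag{C.3}
$$

Insert $E_e=(m^2+m_{e\pi}^2)/(2m)-E$. In the window, the bracket increases with both $m_{e\pi}$ and $E$. Setting $m_{e\pi}=400$ MeV and $E=m_\pi$ gives $\zeta\ge1.83$, so the overlap probability is at most about 0.12.

Within this model, the three-ring probability is thus at least $0.67-0.12=0.55$. We allow a further 10% loss for misidentification and resolution; the misidentification probability in the two-body mode is 3.3% [13]. This gives $\epsilon=1/2$.

The older analysis [11] was less efficient than [12]. Its kaon efficiency was 6.9% rather than 12.5%, with $K_S$ fractions of about 50% and 60%, which gives a ratio of 0.66. The ratio of the predicted backgrounds per unit exposure is 0.67. We therefore take $\epsilon=1/3$ for [11].

A pessimistic value follows from [11] alone. Its selection accepts $0.069/(0.5\times0.307)=45\%$ of $K_S\to\pi^0\pi^0$ decays, and an accepted event needs at least one pion resolved into two rings. By the union bound, the probability of resolving a given pion is at least 0.22. These pions have energies similar to ours, so we use $\epsilon=0.22$ as the low value in Table 2.

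**Bound protons.** We count only pions that leave the nucleus without interacting. Model the 15 spectator nucleons as a uniform sphere of radius $R=3.5$ fm. Averaging the attenuation over production points and directions gives

$$
P_{\rm esc}=\frac3{8\kappa^3}\Big[2\kappa^2-1+(1+2\kappa)e^{-2\kappa}\Big],\qquad \kappa=\frac{45\,\sigma_{\pi N}}{4\pi R^2}.\tag{C.4}
$$

At a pion momentum of 459 MeV, $\sigma_{\pi N}\simeq40$ mb gives 0.48, close to the SK value of 0.44 [13].

For the first five columns of Table 1 we round the isospin-averaged cross sections [18] up to 60, 90, 135, 120 and 50 mb. We keep 50 mb for the last two columns, well above the free values, to allow for absorption. The escape probabilities are 0.37, 0.27, 0.18, 0.21 and then 0.42. Weighted with $g\,a$, they average to 0.32. Using the peak value of 140 mb for every pion would give 0.18.

Binding lowers the proton mass to 923 MeV in the $p$ shell and 899 MeV in the $s$ shell [12]. This moves both edges of the $y$ window downwards, and the gain at one edge nearly cancels the loss at the other.

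Fermi motion leaves $m_{e\pi}$ unchanged and spreads the visible energy uniformly. For a $p$-shell proton of momentum 200 MeV, the momentum cut removes 1%, 0%, 0%, 8% and 16% of the events at $m_{e\pi}=400$, 450, 500, 550 and 600 MeV. We allow 5% for this loss and discard the 10% of decays that SK treats as correlated with a second nucleon [12]. The result is $\eta=0.27$, with a pessimistic value of $0.15$.
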